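\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[capitalise]{cleveref}

\DeclareMathOperator{\ver}{vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{A short proof of the excess theorem for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polytope; excess degree; vertex figure; polytope graph; f-vector}
\subjclass[2020]{Primary 52B05; Secondary 52B11}

\begin{document}

\begin{abstract}
A $d$-polytope with $f_0$ vertices and $f_1$ edges has excess degree $2f_1-df_0$. The excess theorem of Pineda-Villavicencio, Ugon and Yost states that the two smallest values of this quantity are $0$ and $d-2$.

We prove the theorem by a short induction on the dimension, using only elementary properties of vertex figures. The key is that the excess degree of a polytope is at least the excess degree of any vertex plus the excess degree of its vertex figure. The same inequality locates the nonsimple vertices of a polytope with excess degree below $d$, and shows that the value $d-1$ is confined to dimensions $3$ and $5$.
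\end{abstract}

\maketitle

\section{Introduction}

Every vertex $u$ of a $d$-dimensional polytope $P$, or \emph{$d$-polytope}, lies on at least $d$ edges. The surplus $\xi(u)=\deg u-d$ is the \emph{excess degree}, or \emph{excess}, of $u$, and the excess of $P$ is
\[
\xi(P)=\sum_{u\in\ver P}\xi(u)=2f_1-df_0,
\]
where $f_0$ and $f_1$ count the vertices and edges of $P$. A vertex or a polytope is \emph{simple} when its excess is zero. The excess theorem of Pineda-Villavicencio, Ugon and Yost \cite[Thm.~3.3]{PUY18} asserts that a nonsimple $d$-polytope has excess at least $d-2$, and that this value is attained.

The original proof distinguishes cases according to how pairs of facets intersect, and then runs an induction on facets with the help of several lemmas. The shortest earlier proof known to us, and the closest to ours, is due to Pineda-Villavicencio, Wang and Yost \cite[\S2]{PWY24}. They pass to the vertex figure of a nonsimple vertex, and then quote the case of edges in Gr\"unbaum's lower bound conjecture: an $n$-polytope with $n+k\le 2n$ vertices has excess at least $(k-1)(n-k)$. The difficulty is thereby moved into that result. It was proved in \cite{PUY19} by a double induction that relies on the Lower Bound Theorem and on the classification of decomposable polytopes with few vertices; Xue \cite{Xue21} later proved the whole conjecture by another method.

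In \S3, we keep the passage to the vertex figure $P/v$ from \cite{PWY24}, but need no case of Gr\"unbaum's conjecture for nonsimple polytopes. The new step is the inequality
\[
\xi(P)\ge\xi(v)+\xi(P/v),
\]
which lets us apply the excess theorem itself, one dimension lower, whenever $P/v$ is nonsimple. When $P/v$ is simple, it is enough to know that a simple $n$-polytope other than a simplex has at least $2n$ vertices. This familiar fact is proved in a few lines in \S2. The proof of the excess theorem thus consists of \cref{lem:common}, \cref{cor:simple}, \cref{lem:figure} and one paragraph of induction.

In \S4, which is not needed for the excess theorem, we use the same tools to describe the nonsimple vertices of $d$-polytopes with excess $d-2$ or $d-1$. In particular, excess $d-1$ forces $d=3$ or $5$. These conclusions are contained in \cite[Thms.~4.10 and 4.18]{PUY18}, where they take several pages; the further assertions made there, such as those leading to Minkowski decomposability, are not treated here.

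\section{Background: vertex figures and simple polytopes}

The following standard facts can be found in \cite[Ch.~2]{Zie95}. The \emph{vertex figure} $P/v$ of a $d$-polytope $P$ at a vertex $v$ is a $(d-1)$-polytope whose $j$-faces correspond bijectively, preserving inclusion, to the $(j+1)$-faces of $P$ through $v$. So $P/v$ has $\deg v$ vertices, and its edges correspond to the 2-faces through $v$. The vertex $v$ is simple exactly when $P/v$ is a simplex. In that case, any two edges at $v$ lie in a common 2-face.

The argument for our first lemma is the one by which Pfeifle, Pilaud and Santos \cite[\S1.2]{PPS12} show that induced 4-cycles in simple polytopes bound 2-faces.

\begin{lemma}\label{lem:common}
Two distinct nonadjacent vertices $x,y$ of a polytope have at most two simple common neighbours. If there are any, they all lie in a single 2-face containing $x$ and $y$.
\end{lemma}

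\begin{proof}
Let $G$ be the smallest face containing $x$ and $y$; its dimension is at least two. If $z$ is a simple common neighbour, the edges $zx$ and $zy$ lie in a 2-face, which contains $G$ and hence equals $G$. In a polygon, two vertices have at most two common neighbours.
\end{proof}

The next statement is well known; it follows, for instance, from Barnette's theorem \cite{Bar71}.

\begin{corollary}\label{cor:simple}
A simple $n$-polytope with more than $n+1$ vertices has at least $2n$ vertices.
\end{corollary}

\begin{proof}
All degrees equal $n$, so there are two distinct nonadjacent vertices. By \cref{lem:common}, at least $2n-2$ other vertices are adjacent to one or both of them.
\end{proof}

\section{The smallest values of the excess degree}

A simple neighbour of $v$ is known to give a simple vertex of $P/v$; see \cite[Lem.~2.2]{PUY18} and \cite[\S2]{PWY24}. We make this quantitative. For a neighbour $w$ of $v$, write $\bar w$ for the vertex of $P/v$ corresponding to the edge $vw$. The excess of $\bar w$ is computed in the $(d-1)$-polytope $P/v$.

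\begin{lemma}\label{lem:figure}
Let $v$ be a vertex of a $d$-polytope $P$. Then $\xi(w)\ge\xi(\bar w)$ for every neighbour $w$ of $v$, and consequently
\[
\xi(P)\ge\xi(v)+\xi(P/v).
\]
\end{lemma}

\begin{proof}
The degree of $\bar w$ is the number of 2-faces of $P$ containing the edge $vw$. Each of these has a second edge at $w$, and is determined by it. Hence $\deg w-1\ge\deg\bar w$, that is, $\xi(w)\ge\xi(\bar w)$. Now sum over the neighbours of $v$, and add $\xi(v)$.
\end{proof}

\begin{theorem}[Excess Theorem]\label{thm:excess}
For $d\ge3$, the two smallest values taken by the excess degree of a $d$-polytope are $0$ and $d-2$.
\end{theorem}

\begin{proof}
We show by induction on $d\ge 2$ that every nonsimple $d$-polytope $P$ has $\xi(P)\ge d-2$. For $d=2$ there is nothing to prove. Let $d\ge3$, and let $v$ be a nonsimple vertex of $P$. If $P/v$ is nonsimple, then \cref{lem:figure} and the induction hypothesis give
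\[
\xi(P)\ge\xi(v)+\xi(P/v)\ge1+(d-3)=d-2.
\]
If $P/v$ is simple then, having $\deg v>d$ vertices, it has at least $2(d-1)$ vertices by \cref{cor:simple}. So $\xi(P)\ge\xi(v)\ge d-2$.

Both values occur. A simplex has excess $0$, while in a $(d-2)$-fold pyramid over a quadrilateral the $d-2$ apices have degree $d+1$ and the other four vertices are simple.
\end{proof}

\begin{rmk}
The proof gives $\xi(v)+\xi(P/v)\ge d-2$ for every nonsimple vertex $v$. By \cref{lem:figure}, the excess $d-2$ is therefore already found on $v$ and its neighbours, which is the local form of the theorem noted in \cite[\S2]{PWY24}.
\end{rmk}

\begin{rmk}
For $d\ge3$, a $(d-2)$-fold pyramid over an $(m+3)$-gon has excess $m(d-2)$ and a simplex facet. Stacking a vertex on a simplex facet adds $d$ to the excess and creates new simplex facets. So every number $m(d-2)+jd$ with integers $m,j\ge0$ is an excess. These include all large integers when $d$ is odd, and all large even integers when $d$ is even. Better thresholds than this construction provides are given in \cite[Thm.~3.5]{PUY18}.
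\end{rmk}

\section{Polytopes with excess less than $d$}

By \cref{lem:figure}, a polytope with small excess has very few possible vertex figures. We begin by listing them.

\begin{lemma}\label{lem:types}
Let $Q$ be an $n$-polytope with $n+1+k$ vertices, where $n\ge3$ and $k\ge1$. If $k+\xi(Q)\le n$, then one of the following holds.
\begin{enumerate}[(a)]
\item $Q$ is simple, and either $k=n-1$ or $k=n=4$.
\item $k=1$, and $Q$ is an $(n-2)$-fold pyramid over a quadrilateral.
\item $k=2$, $n=4$, and $Q$ has a vertex with excess two.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is nonsimple, then $\xi(Q)\ge n-2$ by \cref{thm:excess}, and so $k\le2$. This leaves three cases.

\smallskip
{\bf Case 1.} $Q$ is simple.

\cref{cor:simple} gives $k\ge n-1$, so suppose that $k=n$. The graph of $Q$ is then $n$-regular on $2n+1$ vertices, whence $n$ is even. Take two nonadjacent vertices. Each has $n$ neighbours among the other $2n-1$ vertices, so they have a common neighbour. Hence they lie in a 2-face, and thus in a facet $F$. This facet is simple and is not a simplex, so it has at least $2n-2$ vertices. Its graph is regular of odd degree $n-1$, so it has exactly $2n-2$ or $2n$ vertices.

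Each vertex of $F$ has exactly one neighbour outside $F$. If $F$ had $2n$ vertices, the remaining vertex of $Q$ would have degree $2n$. So there are three vertices outside $F$, each with at least $n-2$ neighbours in $F$. Thus $3(n-2)\le2n-2$, which forces $n=4$. This is (a).

\smallskip
{\bf Case 2.} $Q$ is nonsimple and $k=1$.

There are $n+2$ vertices, so each nonsimple vertex is adjacent to all the others, and the simple vertices split into nonadjacent pairs. Since $\xi(Q)\le n-1$, there are at least three simple vertices, and so at least two such pairs, say $\{x,y\}$ and $\{x',y'\}$. Both $x'$ and $y'$ are simple common neighbours of $x$ and $y$, so by \cref{lem:common} the cycle $xx'yy'$ bounds a quadrilateral face. Each of the other $n-2$ vertices must raise the affine dimension by one, and (b) follows.

\smallskip
{\bf Case 3.} $Q$ is nonsimple and $k=2$.

Here $Q$ has $n+3$ vertices and $\xi(Q)=n-2$. Two nonadjacent vertices $x,y$ have at least $\deg x+\deg y-(n+1)$ common neighbours. By \cref{lem:common}, at least
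\begin{equation}\label{eq:count}
n-3+\xi(x)+\xi(y)
\end{equation}
of these are nonsimple. Adding the excess of $x$ and $y$ themselves, we obtain $n-2\ge n-3+2\xi(x)+2\xi(y)$, so $x$ and $y$ are simple. Every nonsimple vertex is therefore adjacent to all the others and has excess two, and there are $(n-2)/2$ such vertices. In particular, $n$ is even and some vertex is simple, so a nonadjacent pair does exist. Now \eqref{eq:count} gives $n-3\le(n-2)/2$, whence $n=4$. This is (c).
\end{proof}

\begin{theorem}\label{thm:structure}
Let $P$ be a nonsimple $d$-polytope with $d\ge4$ and $\xi(P)\le d-1$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\xi(P)=d-2$, and there is only one nonsimple vertex.
\item $\xi(P)=d-2$, and the nonsimple vertices are the $d-2$ vertices of a simplex face.
\item $\xi(P)=4$, $d=5$, and the nonsimple vertices all have the same excess. They are a single vertex, the two ends of an edge, or the four vertices of a quadrilateral face.
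\end{enumerate}
\end{theorem}

\begin{proof}
For each nonsimple vertex $v$, \cref{lem:figure} shows that \cref{lem:types} applies to $P/v$, with $n=d-1$ and $k=\xi(v)$. We say that $v$ has type (a), (b) or (c) accordingly.

If some $v$ has type (c), then $d=5$, $\xi(v)=2$, and by \cref{lem:figure} some neighbour of $v$ has excess at least two. These two vertices use up all the excess, and (iii) holds.

If some $v$ has type (a), then $\xi(v)\ge d-2$. Suppose there is another nonsimple vertex $w$. Then $\xi(w)=1$, $\xi(P)=d-1$, and there is no third one. As $w$ must have type (b), \cref{lem:figure} gives it at least $d-3$ nonsimple neighbours. So $d=4$ and $2f_1-4f_0=3$, which is absurd. Hence $v$ is the only nonsimple vertex, and (i) or (iii) holds.

Assume finally that every nonsimple vertex $v$ has type (b), and thus excess one. Call a nonempty face of $P$ \emph{singular} if it is the intersection of two distinct facets and has dimension less than $d-2$. A simple vertex lies in no singular face, because its vertex figure is a simplex.

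For nonsimple $v$, let $S$ be the $(d-4)$-simplex spanned by the apices of $P/v$. A facet of $P/v$ either omits just one apex, or is the convex hull of $S$ and an edge of the quadrilateral. Two distinct facets meet in a ridge of $P/v$, unless they come from opposite edges of the quadrilateral, in which case they meet in $S$. So $v$ lies in exactly one singular face, namely the one corresponding to $S$. This face has dimension $d-3$, and $v$ is simple in it.

It follows that the singular faces are simple $(d-3)$-polytopes whose vertex sets partition the set of nonsimple vertices of $P$. Each has at least $d-2$ vertices, and $2(d-2)>d-1$, so there is just one singular face $K$. If $K$ has $d-2$ vertices, we have (ii). Otherwise it has $d-1$ vertices, and \cref{cor:simple} gives $d-1\ge2(d-3)$, that is, $d\le5$. A segment cannot have three vertices, so $d=5$ and $K$ is a quadrilateral, as in (iii).
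\end{proof}

\begin{corollary}
For $d\ge3$, a $d$-polytope with excess $d-1$ exists if, and only if, $d=3$ or $5$.
\end{corollary}

\begin{proof}
Necessity is contained in \cref{thm:structure}. For sufficiency, take a pyramid over a pentagon, and a pyramid over the product of two triangles.
\end{proof}

\end{document}
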